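# Non-naturally reductive Einstein metrics on exceptional Lie groups without Gröbner bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chrysikos and Sakane found 35 non-naturally reductive left-invariant Einstein metrics on the compact exceptional Lie groups by computer elimination. We give a proof of their theorem that can be checked by hand. Their seven algebraic systems are instances of a single system. When one equation is left out, the solutions of the others contain a few arcs, and the metrics arise from sign changes along these arcs.

## 1. Introduction

D'Atri and Ziller [DZ] determined the naturally reductive left-invariant metrics on compact simple Lie groups and found many Einstein metrics among them. Their memoir left the following problem open.

**Question.** *Can a left-invariant Einstein metric on a compact simple Lie group fail to be naturally reductive?*

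Mori [Mo] gave examples on $SU_n$. Arvanitoyeorgos, Mori and Sakane [AMS] treated orthogonal and symplectic groups and $E_6,E_7,E_8$, and Chen and Liang [CL] treated $F_4$. Chrysikos and Sakane [CS] then studied the seven fibrations $G\to G/K$ over flag manifolds with $b_2=1$ and three isotropy summands, and obtained the numbers in Table 1. Metrics attached to other fibrations were found later in [CCD], using Gröbner bases, and in [YD], using a two-parameter ansatz.

**Table 1.** The metrics, and their distribution on the arcs constructed below.

| $G$ | $K$ | number | on $\Gamma_1,\Gamma_2,\dots$ |
|---|---|---|---|
| $G_2$ | $U_2^l$ | 1 | separate arc |
| $F_4$ | $SU_3\times SU_2\times U_1$ | 5 | 2, 1, 1, 1 |
| $E_6$ | $SU_3\times SU_3\times SU_2\times U_1$ | 9 | 3, 2, 2, 2 |
| $E_7$ | $SU_6\times SU_2\times U_1$ | 5 | 2, 1, 1, 1 |
| $E_8$ | $E_6\times SU_2\times U_1$ | 5 | 2, 1, 1, 1 |
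| $E_7$ | $SU_5\times SU_3\times U_1$ | 7 | 2, 2, 3 |
| $E_8$ | $SU_8\times U_1$ | 3 | 1, 1, 1 |

The proof in [CS], which is the only one we know, rests on eight Gröbner basis computations. These produce polynomials of degrees between 39 and 119, whose roots are located numerically. The metrics are then distinguished by numerical invariants.

Here we omit one Einstein equation and use the Poincaré–Miranda theorem to obtain arcs on which the others hold. Apart from one arc for $G_2$, there are five constructions of arcs, each serving several groups at once. The intermediate value theorem gives the metrics, and their symmetry algebras settle the isometry problem.

**Theorem 1.1** (Chrysikos–Sakane). *The following left-invariant Einstein metrics exist. They are not naturally reductive, and even up to scale they are isometric neither to each other nor to those of* [AMS, CL].

(a) *One $\mathrm{Ad}(U_2^l)$-invariant metric on $G_2$, where $U_2^l$ belongs to a long root.*

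(b) *Five $\mathrm{Ad}(SU_3\times SU_2\times U_1)$-invariant metrics on $F_4$.*

(c) *Nine $\mathrm{Ad}(SU_3\times SU_3\times SU_2\times U_1)$-invariant metrics on $E_6$.*

(d) *Twelve metrics on $E_7$: five invariant under $\mathrm{Ad}(SU_6\times SU_2\times U_1)$ and seven under $\mathrm{Ad}(SU_5\times SU_3\times U_1)$.*

(e) *Eight metrics on $E_8$: three invariant under $\mathrm{Ad}(SU_8\times U_1)$ and five under $\mathrm{Ad}(E_6\times SU_2\times U_1)$.*

In [CS, Theorem 1.1(c)] one factor $SU_3$ is printed as $SU_2$. The group above is the one used in their proof, and it contains the printed one.

The family of metrics is that of [CS], and their numerical solutions guided our choice of regions, but no result of [CS] is used. Sign changes and the removal of a factor corresponding to more symmetric metrics are familiar devices, usually applied after elimination; see [AMS, Si]. Unlike elimination, our argument does not list all solutions, which the theorem does not require.

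## 2. The Ricci tensor and a continuation lemma

Let $G$ be compact, connected and simple, and let $B$ be minus the Killing form. Suppose that $\mathfrak g=\bigoplus\mathfrak m_i$ is a sum of inequivalent irreducible $\mathrm{Ad}(K)$-modules of dimensions $d_i$. Put $A_{ijl}=\sum B([X,Y],Z)^2$, summed over $B$-orthonormal bases of $\mathfrak m_i,\mathfrak m_j,\mathfrak m_l$.

**Lemma 2.1** ([PS, AMS]). *The sum rule $\sum_{i,j}A_{ijl}=d_l$ holds. The Ricci endomorphism of the metric $\sum y_iB|_{\mathfrak m_i}$ acts on $\mathfrak m_l$ as*
$$r_l=\frac1{2y_l}+\frac1{4d_l}\sum_{i,j}A_{ijl}\frac{y_l}{y_iy_j}-\frac1{2d_l}\sum_{i,j}A_{ijl}\frac{y_j}{y_ly_i}.$$

**Theorem 2.2.** *Consider a left-invariant metric on $G$.*

(1) [DZ] *If it is naturally reductive, there is a subalgebra $\mathfrak l$ such that the metric is $\mathrm{ad}(\mathfrak l)$-invariant and is a multiple of $B$ on $\mathfrak l^\perp$.*

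(2) [OT] *The identity component of its isometry group consists of products of left and right translations.*

The next lemma is a form of the continuation principle of Leray–Schauder and Browder [Br].

**Lemma 2.3.** *Let $f,g$ be continuous semialgebraic functions on $[0,1]^3$. Suppose that $f\le0$ on $x_1=0$ and $f\ge0$ on $x_1=1$. Suppose also that, at zeros of $f$, we have $g<0$ on $x_2=0$ and $g>0$ on $x_2=1$. Then $\{f=g=0\}$ contains an arc from $x_3=0$ to $x_3=1$. The analogous statement holds for one function on a square.*

*Proof.* After adding $C(2x_2-1)|f|$ to $g$, with $C$ large, the signs of $g$ hold on the whole faces. The semialgebraic set $\{f=g=0\}$ has finitely many components, each compact and arcwise connected. Suppose that none meets both end faces. Choose a continuous $\chi$ equal to $-1$ on $x_3=0$ and on the components meeting it, and equal to $1$ on $x_3=1$ and on the other components. The Poincaré–Miranda theorem [Mi] says that continuous functions with opposite signs on the respective pairs of opposite faces have a common zero. Applied to $f,g,\chi$, it gives a contradiction. ∎

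We always shorten such an arc so that only its endpoints lie on the end faces.

## 3. Flag manifolds with three isotropy summands

### 3.1. The structure constants and the Einstein equation

A simple root with coefficient 3 in the highest root defines a grading $\mathfrak g^{\mathbb C}=\bigoplus_{|j|\le3}\mathfrak g_j$ with $\mathfrak g_0=\mathfrak k^{\mathbb C}$. Put $\mathfrak p_j=\mathfrak g\cap(\mathfrak g_j+\mathfrak g_{-j})$. These modules are irreducible, and their highest weights are read from the Dynkin diagram (cf. [Ki]). In all seven cases there is $k\in\{1,2,3\}$ such that, with $m=3k-1$ and up to duals,
$$\mathfrak k=\mathfrak u_1\oplus\mathfrak{su}_m\oplus\mathfrak k',\qquad \mathfrak g_1=\Lambda^k\mathbb C^m\otimes V,\quad \mathfrak g_2=\Lambda^{2k}\mathbb C^m\otimes V^*,\quad \mathfrak g_3=\mathbb C^m.$$
Here $\mathfrak{su}_m$ has long roots and $V$ is a $\mathfrak k'$-module. The dimensions of $\mathfrak p_1,\mathfrak p_2,\mathfrak p_3$ are $4n,2n,2m$, with $n$ as in Table 2.

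Let $h$ be the dual Coxeter number of $\mathfrak g$ and put $\varepsilon=k/h$. Let $\alpha$ be the ratio of the Killing form of $\mathfrak k'$ to that of $\mathfrak g$, and put $\gamma=(1-\alpha)\dim\mathfrak k'/(3n)$.

**Table 2.**

| $G$ | $k$ | $\mathfrak k'$ | $V$ | $n$ | $h$ | $\alpha$ | $\gamma$ |
|---|---|---|---|---|---|---|---|
| $G_2$ | 1 | 0 | $\mathbb C$ | 1 | 4 | – | 0 |
| $F_4$ | 1 | $\mathfrak{su}_3$ | $S^2\mathbb C^3$ | 6 | 9 | 1/6 | 10/27 |
| $E_6$ | 1 | $2\,\mathfrak{su}_3$ | $\mathbb C^3\otimes\mathbb C^3$ | 9 | 12 | 1/4 | 4/9 |
| $E_7$ | 1 | $\mathfrak{su}_6$ | $\Lambda^2\mathbb C^6$ | 15 | 18 | 1/3 | 14/27 |
| $E_8$ | 1 | $\mathfrak e_6$ | $\mathbb C^{27}$ | 27 | 30 | 2/5 | 26/45 |
| $E_7$ | 2 | $\mathfrak{su}_3$ | $\mathbb C^3$ | 15 | 18 | 1/6 | 4/27 |
| $E_8$ | 3 | 0 | $\mathbb C$ | 28 | 30 | – | 0 |

The table shows that $2n+3m=m/\varepsilon$, $\alpha=\frac12-3\varepsilon$ and $\gamma=\frac23-(2k+\frac23)\varepsilon$. We set
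$$\eta=1-3\varepsilon,\qquad\theta=\frac{k-1}{3k-2},\qquad\kappa=\frac{3k(2k-1)}m,\qquad\kappa'=\frac{6k(k-1)}m.$$

Consider the metric with coefficients, relative to $B$, equal to $u$ on $\mathfrak u_1$, to $v$ on $\mathfrak{su}_m$, to $w_i$ on the simple ideals of $\mathfrak k'$, and to $1,y,z$ on $\mathfrak p_1,\mathfrak p_2,\mathfrak p_3$. Let $w$ be the mean of the $w_i$ and put $W=\gamma w$, with $W=0$ if $\mathfrak k'=0$. Write
$$p=\frac{z^2-(y-1)^2}{yz},\quad q=\frac{y^2+2}{3y^2},\quad q_1=1-\theta+\frac\theta{y^2},\quad q_2=\frac{1-\alpha}3\Big(2+\frac1{y^2}\Big).$$

**Proposition 3.1.** *The metric is Einstein with constant $\lambda/4$ if and only if*
$$\lambda=u(\eta q+3\varepsilon/z^2),\tag{K0}$$
$$\lambda=\frac m{hv}+v\Big(\eta q_1+\frac1{hz^2}\Big),\tag{K1}$$
$$\lambda=\alpha/w_i+q_2w_i\quad\text{for each }i,\tag{K2}$$
$$\lambda=2-\frac y3-\varepsilon\frac{y^2+z^2-1}{yz}-\varepsilon\Big(\frac u{3m}+\kappa v\Big)-W,\tag{P1}$$
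$$\lambda y^2=\frac{4y+y^3}3+2\varepsilon y\frac{y^2-z^2-1}z-\varepsilon\Big(\frac{4u}{3m}+\kappa'v\Big)-W,\tag{P2}$$
$$\lambda=\eta p+\frac{6\varepsilon}z-3\varepsilon\frac{u+(m-1)v}{mz^2}.\tag{P3}$$

*Proof.* For an ideal $\mathfrak a$ of $\mathfrak k$, the structure constant of $(\mathfrak a,\mathfrak p_j,\mathfrak p_j)$ is $\dim\mathfrak p_j$ times the Casimir constant of $\mathfrak a$ on $\mathfrak p_j$. For $j=1,2,3$, twice these Casimir constants are
$$\mathfrak u_1:\ \frac{j^2\varepsilon}{3m};\qquad\mathfrak{su}_m:\ \kappa\varepsilon,\ \kappa'\varepsilon,\ \frac{3(m-1)\varepsilon}m;\qquad\mathfrak k':\ \gamma,\ \gamma,\ 0.$$
The first and last lists follow from the sum rule. The second holds because $\mathfrak{su}_m$ has Killing ratio $m/h$ and Casimir constant $i(m-i)(m+1)/(2hm)$ on $\Lambda^i\mathbb C^m$.

Among the $\mathfrak p_j$, the grading allows only the constants $[112]$ and $[123]$. The sum rules for $\mathfrak p_3$ and $\mathfrak p_1$ give $[123]=m\eta=2n\varepsilon$ and $[112]=2n/3$. Now substitute in Lemma 2.1. ∎

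### 3.2. Naturally reductive metrics and isometries

**Proposition 3.2.** *Suppose that $y\ne1$, and that either $z\ne1$, or some $w_i\ne y$, or $k\ge2$ and $v\ne y$. Then the metric is not naturally reductive and is not homothetic to a metric of* [AMS, CL]. *Two such metrics are homothetic only if they have the same $K$ and the same coefficients, up to exchanging $w_1,w_2$ for $E_6$.*

*Proof.* The subalgebra $\mathfrak s$ of those $X$ for which $\mathrm{ad}X$ is skew is the sum of $\mathfrak k$ and some of the $\mathfrak p_j$. If $\mathfrak p_j\subset\mathfrak s$, any two summands linked by $\mathrm{ad}\,\mathfrak p_j$ carry the same coefficient. For $j=1,3$ this gives $y=1$. For $j=2$ it gives $z=1$, all $w_i=y$, and $v=y$ if $k\ge2$. Hence $\mathfrak s=\mathfrak k$. Natural reductivity would now force $y=1$, by Theorem 2.2(1).

By Theorem 2.2(2), the isometry algebra is $\mathfrak g\oplus\mathfrak k$. The metrics of [CL, AMS] on $F_4,E_6,E_7,E_8$ are $\mathrm{Ad}$-invariant under groups of dimensions $28,28,49,92$. These exceed $\dim\mathfrak k$, so those metrics are different from ours.

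Finally, a homothety between two of our metrics may be assumed to fix the identity. It normalizes the left translations, which form the only simple factor of dimension $\dim G$ in the isometry group. So it is an automorphism. It preserves $B$ and matches the algebras $\mathfrak s$. It therefore matches their centres, each $\mathfrak p_j$, and their simple ideals. ∎

### 3.3. Partial solutions

Given $y,z,v>0$, define $u,\lambda$ by the linear equations (K0) and (P3). Then define $W$ by (P1), and put $w=W/\gamma$ if $\gamma\ne0$. Let $F$ and $D$ be the right side minus the left side of (K1) and (P2), respectively.

A *partial solution* is a point where $F=D=0$. There $\lambda>0$ by (K1), and hence $u>0$. If $\mathfrak k'=0$, a partial solution with $W=0$ is an Einstein metric. Otherwise it gives an Einstein metric with all $w_i=w$ provided that $w>0$ and
$$H:=\alpha/w+q_2w-\lambda=0.$$
Note that $H\to+\infty$ as $w\to0^+$ along an arc.

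**Lemma 3.3.** *Put $\tau=z-v$, $\tilde u=z+\frac{m-1}{m+1}\tau$, $M=\frac{qu+mp}{m+1}$ and $\varphi=3(y^2-1)/z^2$. Then*
$$\eta(qu-p)=\frac{3\varepsilon(m+1)}{mz^2}(\tilde u-u),\tag{3.1}$$
$$\lambda=\frac{3\varepsilon}z+\frac{(m-1)\tau}{hz^2}+\eta M,\qquad F=\frac{m\tau^2}{hvz^2}-\eta(M-q_1v),\tag{3.2}$$
$$D=(y^2-1)(\Lambda-\lambda)-\frac\varepsilon m\big(u+mz-(m+1)v\big),\tag{3.3}$$
$$D=D_0+\frac\varepsilon m\big((\varphi-1)u+(m+1+(m-1)\varphi)v\big),\tag{3.4}$$
$$W=(1-4\varepsilon)\frac yz-\frac y3-(z-1)\frac{(1-2\varepsilon)(z+1)-2y}{yz}+\varepsilon u\frac{9-z^2}{3mz^2}-\varepsilon v\Big(\kappa-\frac{3(m-1)}{mz^2}\Big),\tag{3.5}$$
*where*
$$\Lambda=\frac y3+\frac2{y+1}+\varepsilon\frac{2y^2+1}{yz}-\varepsilon z\frac{2y+1}{y(y+1)},$$
$$D_0=\frac{y^3+5y-6}3-(y^2-1)p+\varepsilon\frac{(z^2-1)(y^2-2)-y^4}{yz}.$$

*Proof.* The combinations (K0) − (P3) and (K0) + $m$(P3) give (3.1) and (3.2). Subtracting (P1) from (P2) gives (3.3). Substituting (P3) in (3.3) and in (P1) gives (3.4) and (3.5). ∎

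We record three consequences.

**(A)** By (3.1), $u$ lies between $p/q$ and $\tilde u$, strictly if they differ. Moreover $p/q\le3yz/(y^2+2)<7z/6$, so $u<2mz/(m+1)$.

**(B)** If $y=1$ and $v<z$, then $u>z$, and so $D<0$ by (3.3).

**(C)** If $z=3$, then
$$W=\tfrac4{3y}(y-2)\big(1-\varepsilon(y+2)\big)-\varepsilon v\big(\kappa-\tfrac{m-1}{3m}\big).$$
This is negative for $y\le2$ and $v>0$.

### 3.4. Two arcs common to six cases

Except in §4.3, we now assume $G\ne G_2$, so that $\frac1{30}\le\varepsilon\le\frac19$. The number $c=2m/(h\eta)$ is at most $\frac23$ for $k=1$, and equals $\frac56$ for $k=2$ and $\frac{16}{21}$ for $k=3$.

**Lemma 3.4.** *There is an arc $\Gamma_1$ of partial solutions in $v<z\le1$, $1<y\le1+\tau/3$. It joins a point with $W<0$ to a point with $z=1$ and $v<\frac12$.*

*Proof.* For small $\nu>0$, consider the cube
$$\frac m{2h}\le z\le1,\qquad\nu\le v\le z-\nu,\qquad1\le y\le1+\tau/3.$$
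Here $p/q\le yz\le\tilde u$, so $p/q\le u\le\tilde u$. Also $q\le1/y\le q_1\le1$ and $p\le z/y$. Hence $p\le M\le(z+\tau/9)/y$. Since $z-p=(y-1)(z^2+y-1)/(yz)\le4\tau/9$, we obtain
$$\tfrac59\tau\le M-q_1v\le\tfrac{10}9\tau.\tag{3.6}$$
By (3.2), $F>0$ on $v=\nu$ and $F<0$ on $v=z-\nu$. By (B), $D<0$ on $y=1$.

Now let $y=1+\tau/3$ and $F=0$. Put $Y=(m-1)\tau/(hz^2)$. By (3.2) and (3.6), $Y\le\eta v$. Since $v\tau\le z^2/4$, it follows that $Y^2\le\eta(m-1)/(4h)$. In each of the six rows of Table 2 this gives $Y+1/h<\frac14$.

Next, $M\le1$ and $\Lambda>\frac54+3\varepsilon/z-\frac32\varepsilon$. Thus (3.2) gives $\Lambda-\lambda>\frac32\varepsilon+1/h$, and the first term of (3.3) exceeds $(\varepsilon+\frac2{3h})\tau$. The term subtracted from it is at most this number, because $u\le\tilde u$. So $D>0$.

Lemma 2.3 gives an arc from $z=m/(2h)$ to $z=1$. At the first end $\lambda>m/(hv)>2$, so $W<0$ by (P1). At the other, (3.2) and (3.6) give $\tau/v\ge10/(9c)>1$. ∎

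Let $\Omega$ be the region $1\le z\le3$, $0<y\le1+z/3$. When $k\ge2$, we require in addition that $y\ge1$.

**Lemma 3.5.** *On $\Omega$ the equation $F=0$ has two smooth solutions $0<v_-<\frac12<v_+$. For both, $D>0$ on the edge $y=1+z/3$. There is an arc $\Gamma_2$ of partial solutions over $\Omega$, with $y>1$ and $v=v_-$, from $z=1$ to $z=3$.*

*Proof.* The function $vF$ is quadratic in $v$, with positive leading and constant coefficients. So it suffices for the first claim to show $F<0$ at $v=\frac12$. There $\tilde u\ge7z/6$, so $M>p$ by (A), and
$$F/\eta<c\big(1-\tfrac1{2z}\big)^2+\tfrac12q_1-p.$$
The right side increases with $y$. At $y=1+z/3$ it is at most
$$c\Big(1-\frac1{2z}\Big)^2+\frac12-\frac{7\theta}{32}-\frac{8z}{3(z+3)}.$$
This is nonpositive at $z=1$. Its derivative $c(2z-1)/(2z^3)-8/(z+3)^2$ is negative, since $2z-1\le z^2$ and $(z+3)^2\le16z$.

On the edge $y=1+z/3$ we have $\frac43\le y\le2$, $\varphi\ge1$ and
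$$D_0=\frac{2-y}{3y}\big[(y-1)(4+5y-y^2)-\varepsilon(8y^2+6y-8)\big].$$
The bracket is at least $(y-1)(8-48\varepsilon)>0$. Hence $D>0$ by (3.4). Together with (B), this allows us to apply Lemma 2.3 to $D(y,z,v_-)$. ∎

## 4. Non-naturally reductive Einstein metrics for $k=1$

### 4.1. Two further arcs and the plane $z=1$

Here $m=2$, $q_1=1$ and $\varepsilon=1/(n+3)$.

**Lemma 4.1.** *There are two more arcs of partial solutions over $\Omega$ from $z=1$ to $z=3$: an arc $\Gamma_3$ with $y<1$ and $v=v_-$, and an arc $\Gamma_4$ with $v=v_+$. At a point of $\Gamma_4$ with $y=1$ we have $H\ne0$ and $2q_2w\ne\lambda$.*

*Proof.* Let $v=v_\pm$. Since $\varphi\ge-3$, (3.4) gives $D\ge D_0-2\varepsilon u$. As $y\to0$, uniformly in $z$,
$$D_0=(1-2\varepsilon)\frac{z^2-1}{yz}+\frac{2y}3+O(z-1)+O(y^2).$$
Also $u=O(y(z-1)+y^2)$ by (K0) and (P3). So $D>0$ for small $y$, and (B) and Lemma 2.3 give $\Gamma_3$.

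On $y=1$, the choice $v=z$ gives $u=z$ and $F=D=0$. Thus $v_+=z$ there, and $D(y,z,v_+)/(y-1)$ extends continuously across $y=1$. It is negative for small $y$ and positive on $y=1+z/3$. Its zero set contains the required arc $\Gamma_4$.

Let a dot denote $\partial_y$ along $v=v_+$ at $y=1$. By (3.2), $\dot M=\dot v$, that is, $\dot u-3\dot v=10z/3$. Then (3.3) gives $\dot D=\frac83-(2-\frac43\varepsilon)z$. So $\Gamma_4$ can meet $y=1$ only at $z=4/(3-2\varepsilon)$. There $\lambda=3\varepsilon/z+\eta z$ and $W=\frac53-\frac83\varepsilon z-\lambda$. The resulting rational numbers, rounded, are as follows.

| | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|
| $\lambda$ | 1.191 | 1.236 | 1.274 | 1.301 |
| $w$ | 0.131 | 0.263 | 0.361 | 0.424 |
| $H$ | 0.19 | −0.09 | −0.11 | −0.10 |

Since $q_2<1$ at $y=1$, the last claim follows. ∎

**Lemma 4.2.** *A partial solution with $z=1$ has $u=w=y$ and $H=0$. At nearby partial solutions, $H$ has the sign of $1-z$.*

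*Proof.* Regard (K0), (P2) and (3.5) as a linear system for $u,\lambda,W$, with independent parameters $y,z,v$. For $z=1$ its unique solution has $u=w=y$ and $H=0$, whatever $y$ and $v$ are. It therefore suffices to prove that $H'<0$ at the given point, where the prime denotes $\partial_z$ for this system.

For $z=1$ and $u=y$, equations (K0) and (P3) give
$$\frac\lambda\varepsilon=\frac{(n+9)y}3+\frac{2n}{3y},\qquad v=4-3y-\frac{4n}9(y-1)\Big(2-\frac1y\Big),\qquad\frac F\varepsilon=\frac2v+(n+1)v-\frac\lambda\varepsilon.\tag{4.1}$$
We claim that $y<\frac98$. Otherwise $0<v\le\frac58-\frac{5n}{81}$, so $n=6$ or $9$, and $v>0$ also forces $y<\frac54$. Then $\lambda/\varepsilon\le9.45$ or $12.3$, whereas $2/v+(n+1)v>9.6$ or $28$, respectively. This contradicts $F=0$.

Put $P=-W'$. Differentiating the three equations and inserting $v$ from (4.1), we get
$$\lambda'=(\eta q+3\varepsilon)u'-6\varepsilon y,\qquad y^2\lambda'=P-2\varepsilon y^3-\tfrac23\varepsilon u',\qquad P+\tfrac43\varepsilon u'=T,$$
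where $T=2+\frac2{3y}-(\frac53+2\varepsilon)y>0.46$. Set
$$e=\frac\varepsilon{(1+6\varepsilon)y^2+2-4\varepsilon},\qquad C=\frac{(1+6\varepsilon)y^2+1+4\varepsilon}{2(1-4\varepsilon)}.$$
Then $\varepsilon u'=3e(P+4\varepsilon y^3)$, and so
$$(1+4e)P=T-16e\varepsilon y^3,\qquad-y^2H'=(C-2e)P-2\varepsilon y^3(1+4e).$$
We have $ey^2\le y^2/(15y^2+14)<\frac1{26}$, whence $P>0$. Also $C\ge y+\frac{4\varepsilon}{1-4\varepsilon}\ge y+8e$, whence $C-2e\ge y(1+4e)$. Therefore
$$-yH'\ge T-2\varepsilon y^2-8\varepsilon ey^2(2y+1)>0.46-\tfrac19(2y^2+1)>0.\qquad∎$$

### 4.2. Einstein metrics on $F_4,E_6,E_7,E_8$

**Case of equal $w_i$.** On each of $\Gamma_2,\Gamma_3,\Gamma_4$, Lemma 4.2 gives $w>0$ and $H<0$ just after the initial point. By (C), $w$ later reaches zero. So $H$ vanishes before that, at a point with $z>1$. At this point $y\ne1$, by Lemmas 3.5 and 4.1.

On $\Gamma_1$ we have $y,u\le\frac43$, $v\le1$, $q_2\le1-\alpha$ and $(y^2+z^2-1)/(yz)\le\frac53$. Wherever $w=\frac12$, equation (P1) thus gives
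$$H\le\tfrac1{36}-\varepsilon\big(\tfrac{35}6-\tfrac53-\tfrac29-\tfrac32\big)=\tfrac1{36}-\tfrac{22}9\varepsilon<0.$$
Follow $\Gamma_1$ from $z=1$. At first $w>1$ and $H>0$, by Lemma 4.2. Then $w$ passes through $\frac12$, where $H<0$, and reaches $0$, where $H\to+\infty$. This gives two zeros of $H$ with $z<1<y$.

The four arcs are distinguished by the signs of $z-1$, $y-1$ and $v-\frac12$. We thus have five distinct Einstein metrics on each group, all satisfying the hypothesis of Proposition 3.2.

**Case of $E_6$ with $w_1\ne w_2$.** Here $\alpha=\frac14$. We need a partial solution with $2q_2w=\lambda$ and $\lambda^2>q_2$. The two roots $w_1,w_2$ of (K2) are then positive and distinct, with mean $w$.

At $z=1$, Lemma 4.2 gives $2q_2w-\lambda=y/2>0$. On $z=1+y$, $y\le2$, formula (3.5) and $u<4z/3$ give
$$W<\frac{2-y}z\Big(\frac{4+y}{54}-\frac{5-2y}6\Big)\le0.$$
Each of $\Gamma_2,\Gamma_3,\Gamma_4$ reaches $z=1+y$, and $\Gamma_1$ reaches $W<0$ within $|z-1|<y$. So each arc contains a point with $2q_2w=\lambda$ and $0<|z-1|\le y$. Again $y\ne1$ there.

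At such a point put $r=\sqrt{1+2y^2}$. Then $q_2=r^2/(4y^2)$ and $w=2\lambda y^2/r^2$. Moreover $u\le2\lambda y^2$ by (K0), and $y^2-z^2-1\ge-2z$. So (P2) yields
$$\lambda y\Big(\frac{10}9+\frac8{9r^2}\Big)\ge\frac{r^2+5}6>\frac r2\Big(\frac{10}9+\frac8{9r^2}\Big).$$
The last inequality is $(r-1)(3r^2-7r+8)>0$. Hence $\lambda^2>q_2$, and $E_6$ has four more metrics.

### 4.3. An Einstein metric on $G_2$

Here $\varepsilon=\frac14$ and $W=0$, and we leave out (K1). Define $u,\lambda$ by (K0) and (P2), and then $v$ by (P1). This gives
$$u=y+(z-1)\sigma,\qquad\sigma=\frac{3y\big(y^2(z+3)-2z(z-1)\big)}{z^2(y^2+4)+9y^2}.$$
Equation (P3) becomes $(z-1)\Phi=0$, where
$$\Phi=8+(z+1)\Big(\frac{z^2+1-y^2}{yz}-4\lambda\Big)-\frac43\sigma.$$

Let $1\le z\le3$. For $y=1$ we have $\sigma\le\frac67$ and $4\lambda=(z^2+3)(20-6z)/(5z^2+9)\le4$. Hence $\Phi\ge8+(z+1)(z-4)-\frac87>0$.

For $y=2$ we have $\sigma=3(6+3z-z^2)/(2z^2+9)\ge\frac23$, so $4\lambda\ge(z+2)(z^2+6)/(3z^2)$. Hence
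$$\Phi\le\tfrac{64}9-\tfrac16\big(24z^{-2}+45z^{-1}+25+3z-z^2\big)\le0,$$
because the middle expression is increasing and vanishes at $z=3$.

So $\Phi=0$ contains an arc from $z=1$ to $z=3$ with $1<y\le2$. At its last point $v\le0$, by (C). At its first point
$$0=\Phi=8+\frac8{3y}-\frac{26y}3-\frac{8y^3}{5y^2+2}.$$
This expression is decreasing and is negative at $y=\frac{15}{14}$. So $\delta=y-1<\frac1{14}$. Now (4.1), with $n=1$, gives $0<1-v<\frac72\delta$ and
$$4F=\frac{2(1-v)^2}v-\frac{2\delta(5y-1)}{3y}<\frac{98\delta^2-8\delta}3<0.$$
Since $F\to+\infty$ as $v\to0^+$, the arc contains a zero of $F$ with $v>0$ and $y,z>1$. There $\lambda,u>0$ by (K1) and (K0). This is the required metric.

## 5. Non-naturally reductive Einstein metrics for $k=2,3$

### 5.1. A third arc

Put $t=v/y$. Let $t_1=\frac53$ for $k=2$, and $t_1=1$ for $k=3$.

**Lemma 5.1.** *There is an arc $\Gamma_3$ of partial solutions in $y\le\frac34$, $\sqrt{1-y^2}\le z\le1+y$. It joins a point with $t=t_1$ to a point with $t\le\frac12$ and $W<0$.*

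*Proof.* Let $(y,v)$ range over the triangle $\nu\le v\le t_1y$, $y\le\frac34$, with $\nu$ small, and let $z$ range as stated. Then $v<2z$ and $0<p\le4$, so $u>0$ by (A).

On $z=\sqrt{1-y^2}$ we have $\varphi=-3$. Using $z\le1-y^2/2$, we get
$$3D<3D_0=y^3+5y-6+6z(1-y+\varepsilon y)\le y^3-\tfrac12y^2(6-5y)<0.$$
On $z=1+y$ we have $\varphi=-3\frac{1-y}{1+y}$ and $D_0=(2-y)\big(\frac13(1-y)(3+y)-2\varepsilon\big)$. So (3.4) and (A) give
$$D\ge(2-y)\Big(\frac{(1-y)(3+y)}3-\frac8{27}\Big)+\frac\varepsilon m\big(m+1+(m-1)\varphi\big)v.$$
For $y\ge\frac12$ both terms are positive. For $y\le\frac12$ the first exceeds $0.4$, and the second is at least $-2\varepsilon v>-0.2$. Thus $D>0$.

If $y=\frac34$ and $D=0$, then (3.3) gives
$$\lambda>\frac{39}{28}+\varepsilon\Big(\frac{17}{6z}+\frac{8z}{21}-\frac{16(m+1)}{7m}v\Big).\tag{5.1}$$
By (P1) and the AM–GM inequality, $W<\frac5{14}-\varepsilon(\frac9{4z}+\frac{12z}7)<0$.

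We claim that also $F<0$ if $v\ge\frac38$. The function $\frac{17}{6z}+\frac{8z}{21}-\frac5{8z^2}$ decreases on $[\frac{\sqrt7}4,\frac74]$ and exceeds $2$ there. Since $v/h\le\frac58\varepsilon$, (5.1) gives
$$F<\frac5{18v}+\frac{10v}9-\frac{39}{28}-\frac29\quad(k=2),\qquad F<\frac4{15v}+\frac{9v}8-\frac{39}{28}\quad(k=3).$$
These bounds are convex in $v$ and negative at $v=\frac38$ and $v=\frac34t_1$, which proves the claim.

On $v=\nu$ we have $F>0$, since $\lambda$ is bounded above by (P3). Regard the triangle as a quadrilateral with the extra vertex $(\frac34,\frac38)$. Lemma 2.3, applied to $D$ and $F$, gives an arc from the side $v=t_1y$ to the side $y=\frac34$, $v\le\frac38$. ∎

On $\Gamma_3$ write $s=y^2$, $a=u/y$ and $\psi=(s-(z-1)^2)/z$. In our range $\psi$ decreases with $z$, and $0\le\psi\le\frac54s$. Equation (P2) reads
$$\frac Wy=\frac43-4\varepsilon+\frac s3+2\varepsilon\psi-\lambda y-\varepsilon\Big(\frac{4a}{3m}+\kappa't\Big).\tag{5.2}$$

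### 5.2. Einstein metrics

**Case of $E_8$, $k=3$.** At the endpoints of $\Gamma_1,\Gamma_2$ with $z=1$, (3.5) gives $W=\frac4{15}y+\frac u{30}-\frac3{10}v>0$. At their other endpoints $W<0$. So each arc contains an Einstein metric with $y,z\ne1$.

At a point of $\Gamma_3$ with $t=\frac12$, (K1) gives $\lambda y\le\frac{19}{30}+\frac s3$. Then (K0) gives $a\le\frac{15}7\lambda y<2$, and (5.2) gives $W/y\ge\frac3{40}-\frac a{60}>0$. So $W$ vanishes after the last such point, with $y<1$ and $v\ne y$. This is a third metric.

**Case of $E_7$, $k=2$.** At the endpoints of $\Gamma_1,\Gamma_2$ with $z=1$, we have $v<\frac12$ and $u>p/q\ge2-y$. Hence $\lambda<(19-4v)/15$ by (P3), and (3.5) gives
$$w=1.5y+0.4u-0.9v>(1.1y+0.35)+0.9(\tfrac12-v).$$
The product $q_2(1.1y+0.35)$ increases for $y\ge1$, and $q_2>\frac59$. So $q_2w>\frac{35}{24}-\frac v2>\lambda$. Thus $w>1$ and $H>0$ at these endpoints.

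On both arcs $1<y\le2$, so (K1) and AM–GM give $\lambda^2>\frac{65}{108}>\frac9{16}$. Wherever $w=\frac12$ we therefore have $H\le\frac34-\lambda<0$. As $w$ reaches zero on both arcs, each contains two Einstein metrics with $y,z\ne1$.

It remains to find three metrics on $\Gamma_3$. With $\ell=9\lambda y$ and $b=w/y$, we have
$$2\ell=\frac5t+t\Big(3+9s+\frac s{z^2}\Big),\qquad a=\frac\ell{4+2s+3s/z^2},$$
$$\tfrac43b=8+3s+2\psi-\ell-\tfrac4{15}a-\tfrac{12}5t,\qquad18yH=\frac3b+b(5+10s)-2\ell.$$
At $t=\frac53$ we get $\ell>4+\frac{15}2s$. So $b<0$ at both ends of $\Gamma_3$. Wherever $b=b_0:=\sqrt{3/5}$, AM–GM gives
$$18yH<2\sqrt{15}\,\big(1+s-\sqrt{1+3s}\big)<0.$$

**Lemma 5.2.** *At points of $\Gamma_3$ with $t=0.9$, we have $b>1.09$ and $H>0$.*

*Proof.* Here $\ell=\frac{743}{180}+(4.05+0.45/z^2)s$ and $z^2\ge1-s\ge\frac7{16}$. Thus $\ell<4.128+5.08s$ and $a<\frac74$. Consequently
$$X:=\tfrac43b+\tfrac a{15}=5.84+3s+2\psi-\ell-\tfrac a5$$
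lies between $0.19$ and $2.53$. In particular $b>0$. Equation (P1) reads
$$18=\frac\ell y+(6.24+X)y+\frac{y^2+z^2-1}{yz},$$
and the last term lies in $[0,2]$. Hence $4.12/y+10y<18<4.13/y+13.85y+2$. For $y\le\frac34$ this forces $\frac14<y<\frac25$.

It follows that $\ell<4.128+4.59s$ and $a<1.22$. If $z\ge1$, then (3.5) gives
$$0<\tfrac43b\le0.92+\tfrac8{15}a-6.8(z-1)/s.$$
So in every case $z<1+s/4$, whence $\psi>0.95s$ and $a<1.032$. Therefore $\frac43b>1.4368+0.31s$. Since $s>\frac1{16}$, we obtain $b>1.09$, and then $18yH>1.72s-0.054>0$. ∎

Follow $\Gamma_3$ forward from its last point with $t=0.9$. The function $b$ falls from above $1.09$, through $b_0$, to $0$. So $H$ has signs $+,-,+$, which gives two zeros with $v\ne y$.

Now follow $\Gamma_3$ backward from its first point with $t=0.9$. It contains a subarc along which $b$ passes from $b_0$ to $0$ and stays between them. This gives a zero of $H$ with $t>0.9$ and $w\ne y$. All three zeros have $y<1$, so there are seven metrics in total.

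*Proof of Theorem 1.1.* Sections 4 and 5 give the numbers of distinct Einstein metrics listed in Table 1. No two of them differ only by exchanging $w_1$ and $w_2$. Each satisfies the hypothesis of Proposition 3.2, which supplies the remaining assertions. ∎
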